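\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm:main}{Theorem \ref{thm:main}}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{A short proof of the approximate isoperimetric inequality for \(r\)-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Christofides, Ellis and Keevash. Join two \(r\)-element subsets of \(\{1,\ldots,n\}\) when they share \(r-1\) elements. Then any family \(\A\) of \(\alpha\binom{n}{r}\) such sets has vertex-boundary of size at least
\[c\sqrt{\frac{n}{r(n-r)}}\,\alpha(1-\alpha)\binom{n}{r}.\]
The proof is an induction on \(r\) with no case analysis, and it uses only double counting and the AM--GM inequality. It gives \(c=1/2\), in place of the original \(c=1/5\).
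\end{abstract}

\section{Introduction}
An isoperimetric inequality says that a set of given size must have a large boundary. For a set \(S\) of vertices in a graph, the {\em vertex-boundary} \(b(S)\) consists of the vertices outside \(S\) that are adjacent to some member of \(S\). The model example is the hypercube \(Q_n\), whose vertices are the subsets of \([n]=\{1,\ldots,n\}\), two of them being adjacent when they differ in one element. Here Harper \cite{harper} found the least possible value of \(|b(S)|\) for each value of \(|S|\).

This paper concerns the Johnson graph. Its vertex set is \([n]^{(r)}\), the family of \(r\)-element subsets of \([n]\), and \(x,y\) are adjacent when \(|x\Delta y|=2\). A conjecture recorded by Bollob\'as and Leader \cite{leader} predicts that the vertex-boundary in this graph is minimized by a family lying between two consecutive families of the form \(\{x:\ |x\cap[k]|\geq \ell\}\). Christofides, Ellis and Keevash \cite{cek} established the following approximate form of the conjecture, with \(c=1/5\). They also showed that it has the right order of magnitude when \(\alpha\) stays away from 0 and 1.

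\begin{theorem}
\label{thm:main}
Let \(1\leq r\leq n-1\), and let \(\A\subset[n]^{(r)}\) have size \(\alpha\binom{n}{r}\). Then, with \(c=1/2\),
\[|b(\A)|\geq c\sqrt{\frac{n}{r(n-r)}}\,\alpha(1-\alpha)\binom{n}{r}.\]
\end{theorem}

The proof in \cite{cek} is an induction on \(n\), which splits \(\A\) according to whether a set contains \(n\). The two parts lie in different layers, and so carry different weights and satisfy different inductive bounds. Together with the Local LYM inequality, this produces three lower bounds for \(|b(\A)|\). Most of the work lies in showing, by separate estimates in three ranges, that one of them is always large enough.

Inequalities of this kind can also be approached through the heat semigroup. Klartag, Kozma, Ralli and Tetali \cite{kkrt} compute the Bakry--\'Emery curvature of the Johnson graph, and their gradient estimates then give a bound of the above order for \(|b(\A)|+|b([n]^{(r)}\setminus\A)|\). Chen, Chen and Zhang \cite{ccz} use curvature to prove Talagrand-type inequalities for balanced layers. In other directions, Jiang and Yehudayoff \cite{jy} prove an analogue of Theorem \ref{thm:main} for Hamming balls, and Lin, Wang, Zhang and Zhou \cite{lwzz} obtain an asymptotic bound for fixed \(r\) from Harper's theorem on Hamming graphs.

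Our aim is to give a short and self-contained proof of Theorem \ref{thm:main}. Call two sets of vertices {\em separated} if they are disjoint and no edge joins them. The {\em density} of a set of vertices is the proportion of all vertices that it contains. We show that if separated families in \([n]^{(r)}\) have densities \(\alpha\) and \(\gamma\), and \(\beta=1-\alpha-\gamma\) is the density left over, then
\begin{equation}
\label{eq:sep}
\alpha\gamma\leq\beta\sqrt{r/8}.
\end{equation}
The idea is to restrict both families to the sets containing a random element \(i\). Every choice of \(i\) leads to the same smaller graph, so only one inductive bound is needed. Moreover, the restriction lowers the product of the two densities by at most \(\beta^2/4\) on average.

Several of the ingredients are familiar. We keep from \cite{cek}, and from Talagrand's earlier work on the cube \cite{talagrand}, the plan of an induction with a quadratic loss at each step. Inequalities for two separated sets are standard in convex geometry; see \cite{kls}, and \cite{fernandez} for the continuous cube with Hamming distance. Averaging over links is the basis of Garland's method \cite{garland}, and comparing conditional averages by a transposition goes back at least to Maurey \cite{maurey}. Our bound on the loss adapts the proof of the Bhatia--Davis variance inequality \cite{bd}. What we add is the observation that, for the product \(\alpha\gamma\), these devices complete the induction in a few lines.

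Inequality (\ref{eq:sep}) is close to best possible. Take \(n\) even and \(r\) odd, let \(\A\) consist of the \(r\)-sets with more than \(r/2\) elements in \([n/2]\), and let the second family consist of everything outside \(\A\cup b(\A)\). Then \(\alpha=1/2\), and \(\beta\to 2^{-r}\binom{r}{(r-1)/2}\) as \(n\to\infty\). This limit is \((1+o(1))\sqrt{2/(\pi r)}\) for large \(r\), so the number 8 in (\ref{eq:sep}) cannot be increased beyond \(32/\pi\approx 10.2\).

Section \ref{sec:cube} illustrates the method on \(Q_n\). The proof of Theorem \ref{thm:main} is contained entirely in Section \ref{sec:proof}, which can be read on its own.

\section{Separated families in \(Q_n\)}
\label{sec:cube}
In the cube, the loss in the inductive step can be written down explicitly.

\begin{theorem}
\label{thm:cube}
Let \(\A\) and \(\C\) be separated in \(Q_n\), with densities \(\alpha\) and \(\gamma\), and let \(\beta=1-\alpha-\gamma\). Then \(\alpha\gamma\leq\beta\sqrt{n/8}\).
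\end{theorem}
\begin{proof}
We use induction on \(n\). If \(n=0\), one of the families is empty. For \(n\geq1\), split \(Q_n\) into two copies of \(Q_{n-1}\). Write the densities of \(\A\) and \(\C\) as \(\alpha+u\) and \(\gamma-v\) in the first copy, so that they are \(\alpha-u\) and \(\gamma+v\) in the second. Averaging the induction hypothesis over the two copies gives
\[\alpha\gamma-uv\leq\beta\sqrt{(n-1)/8}.\]
The copies are joined by a perfect matching, no edge of which joins \(\A\) to \(\C\). Hence \((\alpha+u)+(\gamma+v)\leq1\) and \((\alpha-u)+(\gamma-v)\leq1\). That is, \(|u+v|\leq\beta\), and so \(uv\leq\beta^2/4\). Thus \(p=\alpha\gamma\) and \(q=\beta\sqrt{(n-1)/8}\) satisfy \(p\leq q+\beta^2/4\). As \(p\leq1/4\), we get \(2p^2\leq 2pq+\beta^2/8\leq p^2+q^2+\beta^2/8\), and hence \(p^2\leq n\beta^2/8\).
\end{proof}

For \(r\)-sets, the two halves of the cube will be replaced by the \(n\) families \(\{x:\ i\in x\}\). These overlap, but any two of them are matched by a transposition, and this is all that we need.

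\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
We recall the statement.

\begin{thm:main}
Let \(1\leq r\leq n-1\), and let \(\A\subset[n]^{(r)}\) have size \(\alpha\binom{n}{r}\). Then
\[|b(\A)|\geq \frac12\sqrt{\frac{n}{r(n-r)}}\,\alpha(1-\alpha)\binom{n}{r}.\]
\end{thm:main}

It will follow at once from the next proposition.

\begin{proposition}
\label{prop:sep}
Let \(0\leq r\leq n\). Let \(\A,\C\subset[n]^{(r)}\) be separated, with densities \(\alpha\) and \(\gamma\), and let \(\beta=1-\alpha-\gamma\). Then \(\alpha\gamma\leq\beta\sqrt{r/8}\).
\end{proposition}
\begin{proof}
We use induction on \(r\). If \(r=0\), there is only one \(r\)-set, so \(\alpha\gamma=0\). Let \(r\geq1\). For \(i\in[n]\), let \(\alpha_i\) and \(\gamma_i\) be the proportions of the \(r\)-sets containing \(i\) that belong to \(\A\) and to \(\C\), respectively. Write \(\E\) for the average over \(i\in[n]\). Since every \(r\)-set contains the same number of elements, \(\E\alpha_i=\alpha\) and \(\E\gamma_i=\gamma\).

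The \(r\)-sets containing \(i\) induce a copy of the Johnson graph on \([n-1]^{(r-1)}\), so the induction hypothesis gives \(\alpha_i\gamma_i\leq(1-\alpha_i-\gamma_i)\sqrt{(r-1)/8}\). Averaging, we obtain
\begin{equation}
\label{eq:ind}
\E\alpha_i\gamma_i\leq q,\quad\text{where } q=\beta\sqrt{(r-1)/8}.
\end{equation}

For \(i,j\in[n]\), interchanging \(i\) and \(j\) maps the \(r\)-sets containing \(i\) bijectively onto those containing \(j\). It sends each set to itself or to a neighbour, so it sends no member of \(\A\) into \(\C\). Hence \(\alpha_i+\gamma_j\leq1\). Putting \(t=\max_i\alpha_i\), we therefore have \(\alpha_i\leq t\) and \(\gamma_i\leq1-t\) for every \(i\), and so
\begin{equation}
\label{eq:cov}
0\leq\E\big[(t-\alpha_i)(1-t-\gamma_i)\big]=(t-\alpha)(1-t-\gamma)+\E\alpha_i\gamma_i-\alpha\gamma.
\end{equation}
The numbers \(t-\alpha\) and \(1-t-\gamma\) have sum \(\beta\), so their product is at most \(\beta^2/4\). Writing \(p=\alpha\gamma\), we conclude from (\ref{eq:ind}) and (\ref{eq:cov}) that
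\[p\leq q+\beta^2/4.\]
Finally, \(p\leq1/4\) because \(\alpha+\gamma\leq1\). Multiplying the last display by \(2p\) therefore gives
\[2p^2\leq 2pq+\beta^2/8\leq p^2+q^2+\beta^2/8=p^2+r\beta^2/8.\]
Thus \(p\leq\beta\sqrt{r/8}\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map \(x\mapsto[n]\setminus x\) preserves adjacency, so we may assume that \(r\leq n/2\). Apply Proposition \ref{prop:sep} to \(\A\) and \(\C=[n]^{(r)}\setminus(\A\cup b(\A))\). Then \(\beta\) is the density of \(b(\A)\), and
\[\alpha(1-\alpha)=\alpha\beta+\alpha\gamma\leq\big(1+\sqrt{r/8}\,\big)\beta\leq\sqrt{2r}\,\beta\leq2\sqrt{\frac{r(n-r)}{n}}\,\beta.\]
The second inequality holds because \(r\geq1\) and \(1+1/\sqrt8<\sqrt2\), and the third because \(n-r\geq n/2\).
\end{proof}

\section{Conclusion}
The best absolute constant in Theorem \ref{thm:main} lies between \(1/2\) and \(1\). For the upper bound, take \(r=1\) and let \(\A\) contain all the singletons but one; the inequality then reads \(1\geq c\sqrt{1-1/n}\). It would be interesting to know whether \(c=1\) is admissible.

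Our argument does not settle the exact conjecture in \cite{leader}. It keeps track only of densities, and so says nothing about the structure of the extremal families.

\end{document}
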